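\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Monge-Amp\`ere constrained plate model]{The Monge-Amp\`ere constrained plate model in the full range of prestrain exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider thin plates with prestrain $\Id_3+h^\gamma S_g+h^{\gamma/2}x_3B_g$. For every $0<\gamma<2$, all smooth $S_g,B_g$ and every Lipschitz midplate, we prove that the elastic energy divided by $h^{\gamma+2}$ $\Gamma$-converges to a bending energy with the Monge-Amp\`ere constraint. The main step shows that every second order isometry of class $W^{2,2}$ is a strong limit of isometries of arbitrarily high order, whatever the sign or degeneracy of the curvature.
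\end{abstract}
\maketitle

\section{The problem and the main results}

Lewicka, Ochoa and Pakzad \cite{LOP} proposed a theory of prestrained plates in which a bending energy is minimized over the solutions of $\det\nabla^2v=f$. Their lower bound holds for all prestrain exponents $0<\gamma<2$. Their upper bound requires either $1<\gamma<2$, or a star-shaped midplate and a constant $f>0$. They point to $2/3<\gamma\le 1$ as a next step, and leave the full range open. We prove the upper bound in the full range, with no condition on $f$.

\subsection{The set-up}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and $\Omega^h=\Omega\times(-h/2,h/2)$. Given smooth $S_g,B_g:\bar\Omega\to\R^{3\times3}$, put:
$$A^h(x',x_3)=\Id_3+h^\gamma S_g(x')+h^{\gamma/2}x_3B_g(x'),\qquad I^h_W(u^h)=\frac1h\int_{\Omega^h}W\big(\nabla u^h(A^h)^{-1}\big).$$
As in \cite{LOP}, we assume that $W(RF)=W(F)\ge c\dist^2(F,SO(3))$ for all $R\in SO(3)$, and that $W(\Id_3+F)=\mathcal Q_3(F)+o(|F|^2)$ for a quadratic form $\mathcal Q_3$. For $F\in\R^{2\times2}$, let $\mathcal Q_2(F)$ be the minimum of $\mathcal Q_3(\tilde F)$ over $\tilde F_{2\times2}=F$. Write $S=(\sym S_g)_{2\times2}$ and $f=-\mathrm{curl}^T\mathrm{curl}\,S$, and define:
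\begin{gather*}
\mathcal A=\Big\{v\in W^{2,2}(\Omega);\ \sym\nabla w+\tfrac12\nabla v\otimes\nabla v=S\ \text{ for some } w\in W^{1,2}(\Omega,\R^2)\Big\},\\
\mathcal I(v)=\frac1{12}\int_\Omega\mathcal Q_2\big(\nabla^2v+(\sym B_g)_{2\times2}\big).
\end{gather*}
Every $v\in\mathcal A$ solves $\det\nabla^2v=f$. If $\Omega$ is simply connected, $\mathcal A$ consists of all $W^{2,2}$ solutions of this equation.

By \cite[Theorem 1.1]{LOP}, if $0<\gamma<2$ and $I^h_W(u^h)\le Ch^{\gamma+2}$, then after rigid motions and along a subsequence:
\begin{equation}\label{conv}
\begin{gathered}
u^h(x',hx_3)\to x'\ \text{ in } W^{1,2}(\Omega^1),\\
h^{-\gamma/2}\fint_{-h/2}^{h/2}\big(u^h(x',t)-x'\big)\,dt\to ve_3\ \text{ in } W^{1,2}(\Omega),
\end{gathered}
\end{equation}
where $v\in\mathcal A$ and $\liminf h^{-(\gamma+2)}I^h_W(u^h)\ge\mathcal I(v)$. The field $w$ is obtained in Step 3 of the proof given there.

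\subsection{The variational limit: the case of $0<\gamma<2$}

\begin{theorem}\label{main}
Let $0<\gamma<2$. For every $v\in\mathcal A$ there are $u^h\in W^{1,2}(\Omega^h,\R^3)$ which satisfy \eqref{conv} and:
$$\lim_{h\to0}\frac1{h^{\gamma+2}}I^h_W(u^h)=\mathcal I(v).$$
\end{theorem}

\begin{theorem}\label{mins}
Let $0<\gamma<2$. Then $h^{-(\gamma+2)}\inf I^h_W\to\min_{\mathcal A}\mathcal I$, where $\min\emptyset=+\infty$. If $\mathcal A\ne\emptyset$ and $I^h_W(u^h)=\inf I^h_W+o(h^{\gamma+2})$, then after rigid motions and along a subsequence, \eqref{conv} holds with a minimizer $v$ of $\mathcal I$ on $\mathcal A$. Every minimizer arises in this way.
\end{theorem}

\subsection{The approximate matching property}
Both results follow from a statement about the midplate.

\begin{theorem}\label{match}
Let $S'$ be a smooth symmetric matrix field on $\bar\Omega$, and let $g_\eps=\Id_2+2\eps^2S+\eps^4S'$. For every $v\in\mathcal A$ and $N\in\mathbb N$ there are maps $u_\eps\in W^{2,\infty}(\Omega,\R^3)$ such that, as $\eps\to0$:
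$$\frac{u_\eps-\mathrm{id}_2}{\eps}\to ve_3\ \text{ in } W^{2,2}(\Omega,\R^3),\qquad \big\|(\nabla u_\eps)^T\nabla u_\eps-g_\eps\big\|_{L^2(\Omega)}\le\eps^N.$$
\end{theorem}

\begin{remark}
The error $\eps^N$ cannot be replaced by $0$. On the unit disc take $S=0$, $S'=x\otimes x$ and $v=x_1^3$. Then $g_\eps$ has positive curvature, so its $W^{2,2}$ isometric immersions are smooth \cite{HV} and have definite second fundamental forms. After division by $\eps$, these cannot converge to $\nabla^2v$, which changes sign.
\end{remark}

\subsection{Notation}
A symmetric matrix $G$ is identified with its quadratic form $G(e)$, and $|e|_G=G(e)^{1/2}$. Matrix norms are operator norms, and $\Id$ also denotes the inclusion $\R^2\to\R^3$. The dilate of a disc or ellipse $E$ about its center is $tE$. We write $a\approx b$ for $cb\le a\le Cb$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

\subsection{Discussion and relation to earlier work}
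The constraint $\det\nabla^2v=0$ was derived by Friesecke, James and M\"uller \cite{FJM}, and for layered plates in \cite{BS}. Other regimes of shallow prestrain are studied in \cite{JL}. For shallow shells, the analogue of Theorem \ref{main} was conjectured in the preprint version of \cite{LMP}, and proved there for constant positive curvature. For small $\gamma$, the method of \cite{LMP,LOP} is to approximate $v$ by smooth solutions and continue those to exact isometries. The remark above rules out the second step in general. For an obstruction to smooth approximation in negative curvature, see \cite{DKM}.

We solve neither the Monge-Amp\`ere equation nor its linearization. We keep the graph of $v$ on most of $\Omega$, and move the metric error to a thin set which carries a fraction $\eps^c$ of the bending energy (Section \ref{secmatch}). On that set the error is removed by repeated folding, at the price of a factor $\eps^{-o(1)}$ in the energy (Sections \ref{secspace}--\ref{secfold}).

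Several ingredients come from elsewhere. Folding over raised circumcenters is due to Burago and Zalgaller \cite{BZ}, and was brought to elasticity by Conti and Maggi \cite{CM}. The change of variables \eqref{vk} is the classical correspondence between pairs of isometric surfaces and infinitesimal bendings, also used in \cite{Conf}. We rely on the spacelike mean curvature flow \cite{LS,LL}, and on the perturbation of nets from \cite{BDG}. Proposition \ref{allbeta} corresponds to the energy scaling $h^{2-o(1)}$. For confined flat sheets this scaling was reached recently; see \cite{Conf} and the work of Song reported there. We claim no priority for that exponent. We need a local version for arbitrary short maps, which we prove without using those results.

\section{Recovery sequence: Proofs of Theorem \ref{main} and Theorem \ref{mins}}

Here we assume Theorem \ref{match}.

\medskip
{\bf 1.} Put $\eps=h^{\gamma/2}$, $A_0=\Id_3+\eps^2S_g$ and $S'=(S_g^TS_g)_{2\times2}$, so that $g_\eps=(A_0^TA_0)_{2\times2}$. Take $N>1+2/\gamma$ and write $u_\eps=\mathrm{id}_2+\eps V$. By \cite[Proposition 2]{FJM}, for each $\lambda>0$ there is $V^\lambda$ with:
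$$\|V^\lambda\|_{W^{2,\infty}}\le C\lambda,\qquad |\{V^\lambda\neq V\}|\le \frac C{\lambda^{2}}\int_{\{|V|_2\ge\lambda/2\}}|V|_2^2,$$
where $|V|_2=|V|+|\nabla V|+|\nabla^2V|$. Choose $\lambda=c_h/(\eps h)$, with $c_h\to0$ so slowly that the exceptional set has measure $o(\eps^2h^2)$. Then $V^\lambda\to ve_3$ in $W^{2,2}$, and $\eps\|\nabla V^\lambda\|_{L^\infty}\to0$ by interpolation. Thus $u=\mathrm{id}_2+\eps V^\lambda$ satisfies:
$$\|\nabla u-\Id\|_{L^\infty}+h\|\nabla^2u\|_{L^\infty}\to0,\qquad\|(\nabla u)^T\nabla u-g_\eps\|_{L^2}=o(\eps h).$$

{\bf 2.} Let $b$ be the vector close to $e_3$ for which $[\nabla u,b]^T[\nabla u,b]$ and $A_0^TA_0$ have the same third column. It is a smooth function of $(\nabla u,A_0)$, equal to the unit normal when $A_0=\Id_3$. Hence $\eps^{-1}\nabla b\to-\nabla(\nabla v,0)$ in $L^2$. Let $(\nabla^2v)^*$ be $\nabla^2v$ completed by zeros to a $3\times3$ matrix. Choose $d\in L^2(\Omega,\R^3)$ which minimizes $\mathcal Q_3(H)$ pointwise, where $H=\sym(-(\nabla^2v)^*-B_g+d\otimes e_3)$. Take smooth $d^h\to d$ in $L^2$ with $h\|d^h\|_{W^{1,\infty}}\to0$, and set:
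$$u^h=u+x_3b+\tfrac12\eps x_3^2d^h.$$
Then \eqref{conv} holds, $F^h=\nabla u^h(A^h)^{-1}\to\Id_3$ uniformly, and:
$$\frac1h\int_{\Omega^h}\big|(F^h)^TF^h-\Id_3-2\eps x_3H\big|^2=o(\eps^2h^2).$$
Frame indifference and the expansion of $W$ give $I^h_W(u^h)=\eps^2h^2(\mathcal I(v)+o(1))$. This proves Theorem \ref{main}. Together with the compactness and the lower bound recalled above, it yields Theorem \ref{mins}. \qed

\section{Short maps as spacelike surfaces}\label{secspace}

Let $\V=\R^2\times\R^3$ carry the form $q(X,u)=|X|^2-|u|^2$, with bilinear form $\langle\cdot,\cdot\rangle$. For $u=(u',u_3)$ put:
\begin{equation}\label{vk}
x=\tfrac12(X+u'),\quad w=u'-X,\quad v=u_3,\qquad\text{so that}\quad q=-2x\cdot w-v^2.
\end{equation}
We use two projections $\pi:\V\to\R^2$: the \emph{Euclidean} one, $\pi=X$, and the \emph{von K\'arm\'an} one, $\pi=x$. For both, $q\le0$ on $\V_0=\ker\pi$, and $|Y|=(-q(Y))^{1/2}$ is a seminorm on $\V_0$. Unless a projection is named, our statements hold for both.

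A \emph{graph} is a locally $C^{1,1}$ map $U$ from a planar set to $\V$ with $\pi\circ U=\mathrm{id}$. Its \emph{defect} is $D_U(e)=q(\partial_eU)$. In the two cases this is, respectively:
$$\Id_2-(\nabla u)^T\nabla u\qquad\text{and}\qquad-2\sym\nabla w-\nabla v\otimes\nabla v.$$
We call $U$ \emph{short} if $D_U\ge0$. For $z>0$ define:
$$\E_z(U;F)=\int_F|\nabla^2U|^2+z^{-2}|D_U|^2.$$
If the vectors $P_i$ have the same projection and $t_i$ are probability weights, then:
\begin{equation}\label{avg}
q\Big(\sum t_iP_i\Big)=\sum t_iq(P_i)+\sum_{i<j}t_it_j|P_i-P_j|^2.
\end{equation}
In the same way:
\begin{equation}\label{chord}
\begin{split}
q\big(U(x+e)-U(x)\big)&=\int_0^1D_U(x+se)(e)\,ds\\
&\quad+\frac12\int_0^1\!\!\int_0^1|\partial_eU(x+se)-\partial_eU(x+te)|^2\,ds\,dt.
\end{split}
\end{equation}

A smooth surface in $\V$ is \emph{$z$-regular} if it is spacelike, is an entire graph for both projections, and its second fundamental form has norm at most $1/z$. Let $U$ be its graph and $D=D_U$. At each point, the tangential and normal parts define a Euclidean norm on $\V$ by $\|Y\|^2=q(Y^\top)-q(Y^\perp)$. For $Y\in\V_0$ we have $q(Y^\top)\le-q(Y^\perp)$ and $\|Y\|^2=|Y|^2+2q(Y^\top)$. Since $\nabla^2U$ takes values in $\V_0$, it follows that:
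\begin{equation}\label{reg}
\|\partial_e\partial_{e'}U\|\le\frac{\sqrt2}z|e|_D|e'|_D,\qquad|\partial_eD(e')|\le\frac2z|e|_DD(e').
\end{equation}
Also, the derivative of $\|Y\|^2$ along a unit tangent vector is at most $2\|Y\|^2/z$. Define the \emph{cell} $\C(x)=\{y;\ |y-x|_{D(x)}\le z/2\}$. Integrating along segments, we see that on $\C(x)$ we have $\frac14D(x)\le D\le4D(x)$, and the norms $\|\cdot\|$ are uniformly equivalent. For $t\le1$, the set $U(t\C(x))$ lies between the intrinsic balls of radii $tz/4$ and $tz$. Finally, $\E_z(U;F)\approx z^{-2}\int_F|D|^2$.

\begin{lemma}\label{trap}
Let $U$ be the graph of a $z$-regular surface.
\begin{itemize}
\item[(i)] Let $Y\in\V_0$. Suppose that every ray from $x$ contains a point $y\in\C(x)\setminus\frac12\C(x)$ over which there is $Q\in\V$ with $\|Q-U(y)\|\le Cz$ and $q(U(x)+Y-Q)\ge-Cz^2$. Then $\|Y\|\le C'z$.
\item[(ii)] If $L\ge1$ and $q(U(y)-U(x))\le Lz^2$ for $|y-x|\le r$, then $|D(x)|\le CL^2z^2/r^2$.
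\end{itemize}
\end{lemma}
\begin{proof}
(i) With $e=y-x$, \eqref{reg} gives $\|Q-U(x)-\partial_eU(x)\|\le Cz$. Expanding $q$, we get $|Y|^2+2\langle Y,\partial_eU(x)\rangle\le Cz^2+Cz|Y|$. Now choose the ray on which $\partial_eU(x)$ points along $Y^\top$.

(ii) Let $r'=\frac z2|D(x)|^{-1/2}$. We may assume $r'<r$. Applying \eqref{chord} in the direction of the top eigenvector gives $Lz^2\ge rr'|D(x)|/4$.
\end{proof}

\begin{lemma}\label{smooth}
Let $U_0$ be a short graph over a compact convex set $\omega$, and let $z>0$. There is a $z$-regular surface whose graph $U_1$ satisfies:
\begin{itemize}
\item[(i)] $q(U_1(x)-U_0(y))\ge-Cz^2$ for $x\in\R^2$, $y\in\omega$, and $\|U_0-U_1\|\le Cz$ on $\omega$;
\item[(ii)] $\E_z(U_1;B)\le C\E_z(U_0;2B)+Cz^2/r^2$ for every disc $B$ of radius $r$ with $2B\subset\omega$.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf 1.} By \eqref{chord}, $U_0(\omega)$ is the graph of a $1$-Lipschitz map $X\mapsto u$ on a compact set. By Kirszbraun's theorem this map has a compactly supported $1$-Lipschitz extension. Multiply it by $1-\eta$, mollify at scale $\eta$, and continue it periodically with a large period. For small $\eta$ we obtain a smooth spacelike surface on which $q(\cdot-P)\ge-z^2$ for all $P\in U_0(\omega)$.

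The mean curvature flow of a spacelike graph over a flat torus exists for all times and remains a spacelike graph \cite{LS}. By \cite[Section 3]{LL}:
$$(\partial_t-\Delta)\|I\!I\|^2\le-c\|I\!I\|^4,\qquad(\partial_t-\Delta)\,q(\cdot-P)=-4.$$
The first function is periodic and the second tends to $+\infty$ at infinity. The maximum principle gives $\|I\!I\|^2\le1/(ct)$ and $q(\cdot-P)\ge-z^2-4t$. Take $t=z^2/c$. Then (i) follows from Lemma \ref{trap}(i).

{\bf 2.} For $x\in B$ let $\rho(x)\le r$ be the largest radius with $\rho^2\E_z(U_0;B(x,\rho))\le z^2$. By \eqref{chord} and the Poincar\'e inequality, the mean of $q(U_0(y)-U_0(y'))$ over $y,y'\in B(x,\rho)$ is at most $Cz^2$. So there are $P_i=U_0(y_i)$, $i=1,2,3$, with $0\le q(P_i-P_j)\le Cz^2$, such that each $y\in B(x,c\rho)$ is a convex combination $\sum t_iy_i$ with all $t_i\ge1/6$. Put $Q=U_1(y)$ and $Y=Q-\sum t_iP_i\in\V_0$. Then:
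$$\sum t_iq(Q-P_i)=-|Y|^2+\sum_{i<j}t_it_jq(P_i-P_j)\le Cz^2.$$
By (i), each $q(Q-P_i)$ is $O(z^2)$. By polarization, so is each $\langle Y,P_i-P_j\rangle$. For two such points $q(Y-Y')\le0$, and hence $q(Q-Q')\le Cz^2$. By Lemma \ref{trap}(ii), the density of $\E_z(U_1)$ at $x$ is at most $Cz^2/\rho(x)^4$.

The set $\{\rho=r\}$ contributes at most $Cz^2/r^2$. Among the other discs $B(x,\rho(x))$, select a maximal disjoint family $B(x_i,\rho_i)$, each time taking a radius at most twice the infimum of those available. For each $x$ with $\rho(x)<r$ there is then $i$ with $\rho(x)\ge c(\rho_i+|x-x_i|)$. So these points contribute at most $C\sum z^2/\rho_i^2=C\sum\E_z(U_0;B(x_i,\rho_i))$.
\end{proof}

For $0<\beta\le2$ we consider the following property, in which $D_i=D_{U_i}$.

\medskip
\noindent $(P_\beta)$ \emph{There is $C$ with the following property. Let $U_1$ be the von K\'arm\'an graph of a $z$-regular surface, let $K\ge1$, and let $F\subset\R^2$ be bounded. Then some $(z/K)$-regular surface has a graph $U_2$ such that, with the norms and cells of $U_1$:}
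\begin{equation}\label{P}
\|U_2(x)-U_1(x)\|\le Cz,\qquad\fint_{\C(x)}|D_2|^2\le CK^{\beta-2}|D_1(x)|^2\qquad\forall x\in F.
\end{equation}

Clearly $(P_2)$ holds, with $U_2=U_1$. The next lemma carries $(P_\beta)$ over to the Euclidean projection.

\begin{lemma}\label{transfer}
Assume $(P_\beta)$. Let $U_1=(X,u_1)$ be the Euclidean graph of a $z$-regular surface. Suppose that $|\nabla u_1-\Id|\le\frac1{10}$ and $K^3|D_1|\le c$ on a bounded set $F$, where $c$ is small. Then some $(z/K)$-regular surface has a Euclidean graph $U_2=(X,u_2)$ which satisfies \eqref{P} with $\frac1{40}\C$ in place of $\C$, and $|\nabla u_2-\nabla u_1|^2\le CK^3|D_1|$ on $F$.
\end{lemma}
\begin{proof}
Apply $(P_\beta)$ on a large set, and denote the von K\'arm\'an graphs by $\bar U_1,\bar U_2$. Fix $X_0\in F$. On $\C(X_0)$ we have $|\nabla u_1-\Id|\le\frac19$. So the change of variables $X\mapsto x$ on the first surface has gradient close to $\Id_2$, and its two defects have comparable norms.

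Let $X\in\frac1{10}\C(X_0)$ and $U_1(X)=\bar U_1(x_1)$. As $|D_1|$ is small, a disc $B(x_1,C'z)$ with $C'$ large is a small part of the cell of $x_1$. On it, the components $(\tilde w,\tilde v)$ of $\bar U_2-\bar U_1$ satisfy $|\tilde v|+|\tilde w+\tilde v\nabla v_1|\le Cz$. Hence the $X$-coordinates of $\bar U_2$ and $\bar U_1$ differ by at most $Cz$. By Brouwer's theorem, $U_2(X)=\bar U_2(x)$ for some $x$ in this disc. Therefore $\|U_2-U_1\|\le Cz$ on $\frac1{10}\C(X_0)$.

Lemma \ref{trap}(ii), with $L=CK^2$ and $r=cz|D_1|^{-1/2}$, now gives $|D_2|\le CK^2|D_1|$ on $\frac1{20}\C(X_0)$. Thus $|\nabla^2u_2|\le CK^3|D_1|/z$ there. Interpolation with $|u_2-u_1|\le Cz$ gives the gradient bound on $\frac1{40}\C(X_0)$. So on this set $X\mapsto x$ is uniformly bi-Lipschitz for the second surface too, and the integral bound follows by changing variables.
\end{proof}

\section{Removing a defect on a prescribed set}

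Let $\omega\subset\R^2$ be bounded. A \emph{gauge} for $\omega$ consists of a positive definite matrix field $G$ and a positive function $Z$ such that, for each $x\in\omega$, both stay within a factor $C_0$ of their values at $x$ on the ellipse:
$$E(x)=\{y;\ |y-x|_{G(x)}<Z(x)\}.$$
Suppose that $Z\le Kz_*$ on $\omega$, with $K\ge1$. The \emph{active set} is:
$$\Theta=\bigcup\{E(x);\ x\in\omega,\ Z(x)\ge z_*\}.$$

\begin{proposition}\label{local}
Assume $(P_\beta)$ and let $\beta'>\beta$. Let $U$ be a graph with defect $D\ge G$ on $\Theta$, and put $\mathcal K=\int_\Theta|\nabla^2U|^2+Z^{-2}|D|^2$. Assume one of the following:
\begin{itemize}
\item[(a)] $U$ is a von K\'arm\'an graph.
\item[(b)] $U=(X,u)$, and all defects and energies refer to a metric $g$, so that $D=g-(\nabla u)^T\nabla u$. Here $\|g-\Id_2\|_{C^4}\le\delta$ with $\delta$ small, $E(x)\subset B(x,1)$, and $K^{\beta'}\mathcal K\le1$. On $\Theta$, the ratio of the eigenvalues of $G$ is at most $1/\delta$, and with $\kappa_g$ the Gauss curvature:
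$$|\nabla u-\Id|\le\tfrac1{20},\qquad(|\kappa_g|+\delta^2)Z^2\le C_0\det G.$$
\end{itemize}
Then there is a graph $U'$, short on $\Theta$ and equal to $U$ elsewhere, such that:
$$\E_{z_*}(U';\Theta\cap\omega)\le CK^{\beta'}\mathcal K,\qquad C=C(\beta,\beta',C_0).$$
\end{proposition}

\begin{proof}
{\bf 1.} Fix an integer $n_0\ge18/(\beta'-\beta)$ and put $M=K^{1/n_0}$. We may assume that $M$ is large, since otherwise $U'=U$ works. Define:
\begin{gather*}
z_n=M^{-n-5}Kz_*,\qquad T_n=\{x\in\omega;\ Z(x)\ge M^5z_n\},\\
G_n=(2C_0)^{-n}\min(1,M^5z_n/Z)\,G.
\end{gather*}
For $0\le n\le n_0$ and $x\in T_n$, let $E_n(x)=\{y;\ |y-x|_{G_n(x)}\le M^4z_n\}$. This is a dilate of $E(x)$ by a factor at most $C/M$, and $E_{n+1}(x)$ is a dilate of $E_n(x)$ by $CM^{-1/2}$. Put $N_n=\bigcup_{x\in T_n}10E_n(x)$, and $N_{n_0+1}=\Theta\cap\omega$.

Starting from $U^0=U$, we construct graphs $U^{n+1}$ which agree with $U^n$ outside $N_n$ and have defect at least $G_{n+1}$ on $\Theta$. Writing $e_n=\E_{z_n}(U^n;N_n)$, we shall prove:
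\begin{equation}\label{rec}
e_{n+1}\le CM^\beta e_n+CM^{12}\mathcal K.
\end{equation}
As $e_0\le CM^{10}\mathcal K$, this gives $e_n\le CM^{-4}K^{\beta'}\mathcal K$ for all $n\le n_0+1$. Then $U'=U^{n_0+1}$ is as required. We treat case (a) first. Fix $n$ and write $z=z_n$.

\medskip
{\bf 2.} Cover $T_n$ by finitely many ellipses $E_j=E_n(x_j)$, $x_j\in T_n$, such that the $10E_j$ have bounded overlap. Divide $3E_j\setminus2E_j$ into about $M^2$ concentric shells of equal width. Select one on which $\E_z(U^n)$ is at most $CM^{-2}\E_z(U^n;3E_j)$, and let $\Gamma_j$ be its middle third.

Take cutoff functions $\phi_j,\tilde\phi_j$ which equal $1$ on $2E_j$ and vary only in $\Gamma_j$, with $\tilde\phi_j=1$ near the support of $\phi_j$. The functions $\psi_j=\phi_j\prod_{i<j}(1-\tilde\phi_i)$ have disjoint supports. Every point of $\bigcup\operatorname{supp}\tilde\phi_j$ lies in some $\Gamma_j$ or in some $\{\psi_j=1\}$. Moreover:
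$$|\partial_e\psi_j|\le CM^{-2}|e|_{G_n}/z,\qquad|\nabla^2\psi_j|\le|G_n|/z^2.$$

{\bf 3.} Fix $j$ and let $U_0=U^n$. Lemma \ref{smooth} on $9E_j$ gives $U_1$, and $(P_\beta)$ with ratio $M$ gives $U_2$. For $x\in5E_j$ and $y\in\C(x)\cap9E_j$ we have:
$$c\,G_n(x_j)(y-x)\le q(U_0(y)-U_0(x))\le Cz^2.$$
Hence $D_1\ge cG_n$ on $5E_j$.

For $F\subset4E_j$, let $F^+$ denote a $Cz$-neighborhood of $F$ in the metric $G_n(x_j)$. Cover $F$ by discs $B$ of radius $r=z|G_n(x_j)|^{-1/2}$, with bounded overlap of their doubles. For these discs $z^2/r^2\le C\E_z(U_0;2B)$. So Lemma \ref{smooth}(ii), followed by \eqref{P} and Fubini's theorem, gives:
\begin{equation}\label{e12}
\E_z(U_1;F)\le C\E_z(U_0;F^+),\qquad\E_{z/M}(U_2;F)\le CM^\beta\E_z(U_0;F^+).
\end{equation}
For $i=0,2$ we have $|U_i-U_1|\le Cz$. The Gagliardo-Nirenberg inequality, with a cutoff between $F$ and $F^+$, yields:
\begin{equation}\label{GN}
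z^{-2}\int_F|\nabla U_i-\nabla U_1|^4\le C\int_{F^+}\Big(|\nabla^2(U_i-U_1)|^2+\frac{|G_n|^2}{z^2}\Big)\le CM^\beta\E_z(U_0;F^{++}).
\end{equation}

{\bf 4.} With $\chi=\psi_j^2$, define on the support of $\psi_j$:
$$U^{n+1}=U_0+\chi Y,\qquad Y=\tfrac1M(U_1-U_0)+(1-\tfrac2M)(U_2-U_0).$$
Then $\|Y\|\le Cz$, and $\partial_eU^{n+1}=P+(\partial_e\chi)Y$, where $P=\sum t_i\partial_eU_i$ is a convex combination with $t_0\ge1/M$ and $t_1=\chi/M$. By \eqref{avg}:
\begin{gather*}
q(P)\ge\tfrac1MD_0(e)+t_1\big(D_1(e)+|P-\partial_eU_1|^2\big),\\
|\langle P,Y\rangle|\le Cz\big(|e|_{D_1}+|P-\partial_eU_1|\big).
\end{gather*}
Young's inequality gives:
$$q(\partial_eU^{n+1})\ge\tfrac1MD_0(e)-CMz^2|\partial_e\psi_j|^2\ge\tfrac1MD_0(e)-CM^{-3}G_n(e).$$
So the new defect is at least $G_n/(2M)$. This is at least $G_{n+1}$, because $Z\ge M^5z_n/C_0$ on $N_n$.

If $F\subset\{\chi=1\}$, the terms of \eqref{avg} involving $D_0$, $D_1$ or differences of gradients all carry a factor $1/M$. Then \eqref{e12} and \eqref{GN} give $\E_{z/M}(U^{n+1};F)\le CM^\beta\E_z(U_0;F^{++})$. For general $F$, the same holds with $M^{\beta+2}$. The sets $\Gamma_i^{++}$ lie in the selected shells. Hence the energy $\E_{z/M}(U^{n+1})$ of $\bigcup\operatorname{supp}\tilde\phi_j$ is at most $CM^\beta e_n$.

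On the rest of $N_{n+1}$ we have $Z\le C_0M^5z_n$, since $10E_{n+1}(x)\subset\bigcup2E_j$ for $x\in T_n$. The earlier steps changed only points with $Z\ge M^6z_n/C_0$. So $U^{n+1}=U$ on that set, and its energy is at most $CM^{12}\mathcal K$. This proves \eqref{rec}.

\medskip
{\bf 5.} In case (b) we carry out Steps 3 and 4 in normal coordinates $X$ centered at $x_j$, chosen so that $\nabla X=\Id_2+O(\delta)$ and $\nabla^2X=O(\delta)$. They change $G_n$-lengths by a factor $1+O(\sqrt\delta)$. By the Gauss lemma and the Jacobi equation, $g(e)=|e|^2-k(X)\det(X,e)^2$ with $|k|\le C\sup_{E(x_j)}|\kappa_g|$. On $10E_j$ we have:
$$\det(X,e)^2\le \frac{G_n(X)G_n(e)}{\det G_n},\qquad\det G_n\ge cM^{10}z^2(|\kappa_g|+\delta^2).$$
So the Euclidean defect and the $g$-defect differ by at most $CM^{-2}G_n$. Second derivatives change by $O(\delta)\le|G_n|/z$. Neither error affects the estimates above.

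We use Lemma \ref{transfer} in place of $(P_\beta)$, and must check its hypotheses. By induction $e_n\le CM^{-4}$, and \eqref{e12} gives $|D_1(x)|\le C\E_z(U_1;\C(x))\le CM^{-4}$. Thus $\nabla u_1$ oscillates by at most $CM^{-2}$ on discs of radius $cM^2z$. Since $|u_1-u_0|\le Cz$, it is within $CM^{-2}$ of the mean of $\nabla u_0$ on such a disc. By Lemma \ref{transfer}, each step therefore increases $\sup_\Theta|\nabla u-\Id|$ by at most $C(M^{-1/2}+\delta)$. So the hypotheses hold at all $n_0+1$ steps.
\end{proof}

\section{Folding and rounding: A proof of $(P_\beta)$}\label{secfold}

\begin{proposition}\label{allbeta}
Property $(P_\beta)$ holds for every $0<\beta\le2$.
\end{proposition}

Since $(P_2)$ holds, it suffices to deduce from $(P_\beta)$ the same property for every exponent larger than $2\beta/(2+\beta)$. We replace the surface by a piecewise affine one with zero defect. We then round its edges, keeping the defect negligible away from the vertices, and apply Proposition \ref{local} near the vertices only.

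\medskip
{\bf 1.} Let $U$ be the von K\'arm\'an graph of a $z$-regular surface, with defect $D$. We may assume that $K$ is large. After a dilation of $\V$, $z=1/\varsigma$, where the small constant $\varsigma$ is fixed below. For $L\in GL(2)$, $b\in\R^2$ and skew $J$, the maps:
$$(x,w,v)\mapsto(Lx,L^{-T}w,v),\qquad(x,w,v)\mapsto\big(x,\,w-vb-\tfrac12(b\cdot x)b+Jx,\,v+b\cdot x\big)$$
preserve $q$ and $\V_0$. With translations, they give \emph{normalized coordinates} at any point, in which $U(x)=(x,-x/2,0)+O(\varsigma)$ in $C^2(B(0,100))$. In terms of $\omega=w+x/2$ we have $q=|x-\omega|^2-|\omega|^2-v^2$. We call the plane $\{\omega=0,\ v=0\}$ the \emph{model}.

Take a maximal $1$-separated set for the metric $D$. Move its points one at a time, by at most $1/10$, so that each stays at distance at least $c$ from the circles through three nearby points already placed. There are boundedly many such circles, so an absolute $c>0$ works. For small $\varsigma$, the Delaunay triangles near a point then do not depend on which nearby normalized coordinates are used. They form a triangulation of $\R^2$ with edges at least $1/2$ and circumradii at most $2$, in which adjacent circumcenters are at distance at least $c$.

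\medskip
{\bf 2.} We first fold the model. Over the circumcenter $o$ of each triangle, place the point $O$ with $\omega=0$ and $v$ equal to the circumradius. Then $q(O-a)=0$ for the three vertices $a$.

Consider an edge with endpoints $a_\pm=(0,\pm s)$ and adjacent circumcenters $o_i=(s\tan\phi_i,0)$, where $\phi_1<\phi_2$. Put $\bar\phi=(\phi_1+\phi_2)/2$ and $\psi=(\phi_2-\phi_1)/2\ge c$. By reflection we may assume $\bar\phi\ge0$. With $\varrho=s\sin\psi/\cos\bar\phi$, define the point $P$ by:
$$x=p=(s\tan\bar\phi+\varrho,0),\qquad\omega=(\varrho,0),\qquad v=s\cos\psi/\cos\bar\phi.$$
Direct substitution, using $\cos\psi=\cos(\phi_i-\bar\phi)$, gives $q(P-a_\pm)=q(P-O_i)=0$. Since $s\tan\phi_2-s\tan\bar\phi=\varrho/\cos\phi_2$ and $\phi_2\ge\psi$, the point $p$ lies between $o_1$ and $o_2$, at distance at least $c$ from both. So the triangles $(a,o,p)$ form a uniformly nondegenerate triangulation. The piecewise affine graph with vertices $a,O,P$ has zero defect, because all its edges are null.

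Its gradient jumps across every edge. For the edges $ap$ and $op$, this follows from $q(O_1-O_2)>0$ and $q(a_+-a_-)>0$. On an edge $ao$ the function $\omega$ vanishes, while its values at the two opposite vertices are linearly independent. Moreover, the jump has a nonzero $v$-component, since otherwise the vanishing of both defects would force $\nabla w$ to be continuous as well. By compactness, the jumps of $\nabla v$ are bounded below.

This construction is stable. The three equations for $O$ have an invertible Jacobian in $(\omega,v)$. The four equations for $P$ have independent differentials, since $a_\pm,O_1,O_2$ are affinely independent and lie in $\{\omega=0\}$, while $P$ does not. For small $\varsigma$ we can therefore replace $a$ by $U(a)$, solve first for each $O$ and then for each $P$, and stay within $O(\varsigma)$ of the model. This gives a piecewise affine graph $\hat U$ with zero defect, nondegenerate triangles, and jumps of $\nabla v$ of size $\approx1$.

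\medskip
{\bf 3.} Fix a large $m$ and let $\lambda=K^{-\beta/(2+\beta)}$. We choose a large $L$, then a small $\mu$, then $\varsigma\le\mu$, all depending only on $m$. In Steps 3 and 4, the constants $c,C$ do not depend on $L,\mu,\varsigma$. At a vertex $V$ of $\hat U$ we use normalized coordinates magnified by $1/\lambda$, and the probability kernel $\rho(x)=c\langle x\rangle^{-m-2}$.

Let $e$ be an edge at $V$, placed along the positive $x_2$-axis. Let $H_e$ be the graph which is affine on each side of this axis and agrees with $\hat U$ on the two triangles at $e$. After a bounded symmetry, it reads $v=j|x_1|$, $w=-\frac12j^2x_1e_1$ with $|j|\approx1$. Then $U_{V,e}=H_e*\rho$ has $v=jk(x_1)$ with $k$ convex. Its defect is $j^2(1-k'^2)e_1\otimes e_1$, where $1-k'^2\approx\langle x_1\rangle^{-m}$.

Partition $\R$ into intervals $I$ of length $\approx\mu\langle x_1\rangle^{-m/2}$. On each, let $b$ be a multiple of a fixed nonpositive bump rescaled to $I$, chosen so that $\int_I(k'+b')^2=|I|$. Since $\int_Ik'b'=-\int_Ik''b\ge0$, we have $|b'|\le C\langle x_1\rangle^{-m/2}$. Let $\tilde b$ be the primitive of $(k'+b')^2-1$ which vanishes at the endpoints of the intervals. The graph $U_e$ given by $v=j(k+b)$, $w=-\frac12j^2(x_1+\tilde b)e_1$ has zero defect. The difference $Y_e(x_1)=U_e-U_{V,e}$ satisfies:
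\begin{equation}\label{Y}
\|Y_e\|\le C\mu\langle x_1\rangle^{1-m},\qquad\|Y_e'\|\le C\langle x_1\rangle^{-m/2},\qquad\|Y_e''\|\le C/\mu.
\end{equation}
We use the same $U_e$ at the other endpoint of $e$. There the profile $k$ is replaced by $\sigma k(\cdot/\sigma)$ with $\sigma=1+O(\varsigma)$. Since $|k-x_1k'|\le C\langle x_1\rangle^{1-m}$ and $|x_1k''|\le C\langle x_1\rangle^{-m}$, the bounds \eqref{Y} hold at that endpoint too.

\medskip
{\bf 4.} Let $H_V$ be the cone which extends $\hat U$ from the star of $V$. Put $U_V=H_V*\rho$ and $\mathsf p=\langle x\rangle^{-m}$. Each sector has mass at least $c\mathsf p$ for $\rho(x-\cdot)$, and one has mass at least $c$. By \eqref{avg} and the jumps across two nonparallel edges, $D_{U_V}\ge c\mathsf p\,\Id_2$. Also $D_{U_V}\le C\langle d\rangle^{-m}\Id_2$, where $d$ is the distance to the edges of the cone. Define:
$$\tilde U_V=U_V+\sum_e\chi_eY_e,\qquad\chi_e=\big(1-L\mathsf p\langle x_1\rangle^m\big)_+^3\,\mathbf 1_{\{x_2>0\}}.$$
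For large $L$, the $\chi_e$ are supported in disjoint thin cones about the edges. On the support of $\chi_e$ we have $\|\nabla U_V-\nabla U_{V,e}\|\le C\mathsf p$ and $|\nabla\chi_e|\,\|Y_e\|\le CL\mu\mathsf p$. If $L\mu$ is small, the second bound gives $D_{\tilde U_V}(e_2)\ge c\mathsf p$. Together, the two bounds give $\nabla\tilde U_V=(1-\chi_e)\nabla U_{V,e}+\chi_e\nabla U_e+O(\mathsf p)$. Hence, by \eqref{avg}:
$$D_{\tilde U_V}=(1-\chi_e)\big(j^2(1-k'^2)+\chi_e|Y_e'|^2\big)e_1\otimes e_1+O(\mathsf p).$$
The coefficient of $e_1\otimes e_1$ is $\approx L\mathsf p$, so for large $L$ it absorbs the off-diagonal error. Off the supports, $\langle d\rangle^{-m}\le CL\mathsf p$. Therefore, everywhere:
\begin{equation}\label{vertex}
c\,\mathsf p\,\Id_2\le D_{\tilde U_V}\le CL\,\mathsf p\,\Id_2.
\end{equation}

{\bf 5.} We undo the magnification, and let constants depend on $L,\mu,\varsigma$. Take a partition of unity $\{\phi_V\}$ with bounded derivatives, where $\phi_V$ is supported in the set on which the hat function of $V$ exceeds $1/4$.

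A point in two supports lies in a triangle at the edge $e=VV'$, at distance at least $c$ from all other edges. There $\tilde U_V-U_e=(U_V-U_{V,e})-(1-\chi_e)Y_e$, provided $L$ was taken large. By \eqref{Y}, this difference is $O(\lambda^m)$ and its gradient is $O(\lambda^{m/2})$. So the defect of $\sum\phi_V\tilde U_V$ is $\sum\phi_VD_{\tilde U_V}+O(\lambda^m)$. For a large constant $C_1$, put:
$$\tilde U=(1-C_1\lambda^m)\sum\phi_V\tilde U_V+C_1\lambda^mU.$$
Let $r$ be the distance to the vertices. By \eqref{avg} and \eqref{vertex}, in normalized coordinates:
$$D_{\tilde U}\approx\langle r/\lambda\rangle^{-m}\Id_2,\qquad\|\nabla^2\tilde U\|\le C/\lambda,\qquad\|\tilde U-U\|\le C.$$

{\bf 6.} At each vertex in a large disc, apply Proposition \ref{local}(a) with:
$$G=c\langle x/\lambda\rangle^{-m}\Id_2,\qquad Z=\lambda|G|^{1/2},\qquad z_*=z/K,$$
on the set $\{Z\ge z_*/C_0\}$, which contains the active set. The ratio $\sup Z/z_*$ is at most $K\lambda$. The active set has radius at most $C\lambda K^{2/m}$, which is small for large $m$ and $K$, and $\mathcal K\le CK^{4/m}$. Outside the active sets, the density of $\E_{z_*}(\tilde U)$ is at most $C\lambda^{-2}$. We obtain a short graph $U'$ whose energy $\E_{z_*}$, on each unit disc in normalized coordinates, is at most:
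$$C\big(\lambda^{-2}+K^{4/m}(K\lambda)^{\beta'}\big)\le CK^{\beta''},\qquad\beta''=\frac{2\beta'}{2+\beta}+\frac4m.$$
In the original coordinates, energy densities are multiplied by at most $C|D|^2$.

Finally, apply Lemma \ref{smooth} to $U'$ at the level $z_*$, and call the result $U_2$. Part (ii), on discs of radius $c|D|^{-1/2}$, gives the integral bound in \eqref{P} with exponent $\beta''$. Part (i) and Lemma \ref{trap}(i), with points $Q=\tilde U(y)$ outside the active sets, give $\|U_2-U\|\le C$. As $\beta''$ is arbitrarily close to $2\beta/(2+\beta)$, Proposition \ref{allbeta} follows. \qed

\section{Two lemmas on second differences}

The first lemma says that a solution is rarely almost affine along a segment, unless $f$ is small. The second shortens the segments along which a function is not affine.

\begin{lemma}\label{ball}
Let $v\in\mathcal A$ and $0<\mu\le\zeta\le1$. For $|e|\le1$ and $\dist(y,\R^2\setminus\Omega)>10\mu$, put $\Delta(y,e)=\mu^{-2}\big(v(y+\mu e)+v(y-\mu e)-2v(y)\big)$. Then:
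$$\iint_{\{|\Delta|<\zeta\}}|f(y)|\,dy\,de\le C\zeta^{1/3}.$$
\end{lemma}
\begin{proof}
Let $T_t$ denote truncation at the levels $\pm t$. Both $\nabla_e\Delta$ and $\nabla_e^2\Delta$ are bounded in $L^1(dy\,de)$ on $\{|e|\le2\}$. Integrating $\chi(e)\nabla_eT_\zeta(\Delta)\cdot\nabla_e\Delta$ by parts, with a cutoff $\chi$, we get $\iint_{\{|\Delta|<\zeta\}}|\nabla_e\Delta|^2\le C\zeta$. Put $t=\zeta^{1/3}$. The part where $|\nabla_e\Delta|\ge t$ or $|f|\le Ct$ thus contributes at most $Ct$.

On the remaining part, the points $y_\pm=y\pm\mu e$ satisfy $|\partial_1v(y_+)-\partial_1v(y_-)|<t\mu$. Fix $y_-$. On $B=B(y_-,4\mu)$ the function $f$ has one sign and is comparable to $f(y_-)$. For a cutoff $\chi$ between $\frac12B$ and $B$, and $\varphi=\partial_1v-\partial_1v(y_-)$:
$$\int_{\{|\varphi|<t\mu\}}\chi|f|=\Big|\int\chi\,dT_{t\mu}(\varphi)\wedge d\partial_2v\Big|=\Big|\int T_{t\mu}(\varphi)\,d\chi\wedge d\partial_2v\Big|\le Ct\int_B|\nabla^2v|.$$
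Integrate in $y_-$ and use $dy\,de=(2\mu)^{-2}dy_+dy_-$.
\end{proof}

\begin{lemma}\label{source}
Let $\zeta$ be small, and let $\hat v$ be $\zeta^{-1}$-Lipschitz on $[-1,1]^2$ with $\hat v(0)=0$. Put $\Delta(s)=\hat v(1,s)+\hat v(-1,s)-2\hat v(0,s)$. There are smooth functions $\phi,\psi$ and a smooth vector field $\xi$, compactly supported in $(-1,1)^2$ and with $C^3$ norms at most $\zeta^{-C}$ for an absolute $C$, such that:
\begin{itemize}
\item[(i)] $0\le\phi\le1$, and $\phi(y)=1$ whenever $|y_1|,|y_2|\le1-\zeta$ and $|\Delta(y_2)|\ge\zeta$;
\item[(ii)] the field $\Pi=\hat v\nabla^2\psi+\sym\nabla\xi$ satisfies $|\Pi_{11}-\phi|\le\zeta^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\psi_0$ be the function $(1-\zeta^2/50-|s|)_+$ mollified at scale $\zeta^2/100$. Let $\bar v$ be a Lipschitz extension of $\hat v$ mollified at scale $\zeta^{C_1}$. For large $C_1$, the function $F(y_2)=\int\psi_0''\bar v\,dy_1$ is within $\zeta/4$ of $\Delta$. Let $a$ be a cutoff between $[-1+\zeta,1-\zeta]$ and $(-1,1)$. Let $\chi$ be smooth with values in $[0,1]$, equal to $0$ on $[-\frac14,\frac14]$ and to $1$ outside $[-\frac12,\frac12]$. With $b=a\,\chi(F/\zeta)$, set:
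$$\phi=a(y_1)b(y_2),\qquad\psi=\psi_0(y_1)\frac{b(y_2)}{F(y_2)}\int a,\qquad\xi=e_1\int_{-1}^{y_1}(\phi-\bar v\,\partial_{11}\psi).$$
The last integral vanishes at $y_1=1$, so $\xi$ has compact support. We have $\Pi_{11}-\phi=(\hat v-\bar v)\partial_{11}\psi$, and the bound on $\partial_{11}\psi$ does not depend on $C_1$. This gives (ii).
\end{proof}

\section{Concentrating the defect: A proof of Theorem \ref{match}}\label{secmatch}

We move the defect to the thin rims of nested discs, and then apply Proposition \ref{local}(b). On rims of relative width $\theta$, the defect has eigenvalue ratio about $1/\theta$. The curvature condition in (b) then costs $|f|/\theta$ per unit area, which is not small in total. Lemmas \ref{ball} and \ref{source} supply the missing gain.

\medskip
{\bf 1. Preparation.} Fix an integer $k_0\ge20(N+1)$, and put:
$$\theta=\eps^{1/20},\qquad\zeta=\theta^a,\qquad r_k=\theta^k,\qquad\ell_0=r_{k_0}^4.$$
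Here $a>0$ is an absolute constant, so small that every factor $\zeta^{-C}$ below is at most $\theta^{-1/10}$. We write $x\lesssim y$ if $x\le C_\varsigma\eps^{-\varsigma}y$ for every $\varsigma>0$. Extend $S,S'$ smoothly with compact support.

The field $w$ associated with $v$ lies in $W^{2,p}$ for all $p<2$. Extend $v$ and $w$ by the Whitney construction. That is, on each small Whitney square of the exterior take the best quadratic $L^2$ approximation on a disc in $\Omega$ of comparable size and distance, glue by a partition of unity, and cut off far from $\Omega$. Let $R=2S-2\sym\nabla w-\nabla v\otimes\nabla v$ and $d(x)=\dist(x,\Omega)$. For small $d(x)$ we claim that:
$$|R(x)|\le C\mathsf e,\qquad\mathsf e=\int_{B(x,Cd(x))}\big(1+|\nabla^2v|^2\big).$$
The extension is linear and reproduces quadratic polynomials. So it commutes with the symmetries of Section \ref{secfold} that fix $x$, and with adding a quadratic field to $w$. Using these, we may assume that $|S|\le Cd^2$, and that $v$, $\nabla v$, $w$ and the skew part of $\nabla w$ have zero mean, on a uniformly Lipschitz subdomain of diameter $Cd$ which contains the discs involved. By the Sobolev and Korn inequalities, the quadratic means of $|\nabla v|^2$ and $|\nabla w|$ there are at most $C\mathsf e$. The claim follows.

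Let $v_0,w_0$ be the mollifications at scale $\ell_0$, and let $R_0$ be their residual. It is the mollification of $R$, plus $O(\ell_0^2)$, plus the local covariance of $\nabla v$. Hence, near $\Omega$:
\begin{equation}\label{R0}
\begin{gathered}
|R_0(x)|\le C\int_{B(x,C(d(x)+\ell_0))}\big(1+|\nabla^2v|^2\big),\\
R_0(x)\ge-C\ell_0^2\,\Id_2\quad\text{ if } B(x,\ell_0)\subset\Omega.
\end{gathered}
\end{equation}
Let $\nu$ be the measure with density $1+|\nabla^2v|^2+|\nabla^2v_0|^2+|\nabla^2w_0|^2$, and put:
$$\m(x)=|\nabla^2v_0(x)|^2+|\nabla^2w_0(x)|^2+\sup_{r\ge\ell_0}r^{-2}\nu(B(x,r)).$$
On bounded sets $\nu$ has mass $\lesssim1$. Summing over dyadic radii, also $\int\m\lesssim1$. By \eqref{R0}, $|R_0|^2\le C\ell_0^2\m$ on $\Omega$. Morrey's inequality with exponent close to $2$ gives, on discs $B$ of radius between $\ell_0$ and $C$:
\begin{equation}\label{osc}
\operatorname{osc}_B(\nabla v_0,\nabla w_0)\lesssim\nu(B)^{1/2}.
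\end{equation}
In particular $|\nabla v_0|+|\nabla w_0|\lesssim1$.

\medskip
{\bf 2. Choice of the discs.} There is a $\mathbb Z^2$-periodic family of disjoint discs, with radii in $[\zeta^C,\frac12]$, which covers all but a fraction $\zeta$ of the plane. Indeed, the complement of the disc inscribed in a unit square is, up to a null set, a union of dyadic squares whose sides satisfy $\sum l_i^p<1$ for some $p<2$. Inscribe discs in these and repeat. The discs exhaust the area, and those of radius below $r$ have total area at most $Cr^{2-p}$.

For a disc $B$ of radius $r$, call $(1-2\theta)B$ its \emph{core}, $(1-\theta)B\setminus(1-2\theta)B$ its \emph{rim}, and $B\setminus(1-\theta)B$ its \emph{collar}. Fill each rim of the periodic family, up to a fraction $\zeta$, with disjoint squares of half-side $\theta^3$, each having a radial axis at its center. For $k=1,\dots,k_0$, take a copy of this pattern which is dilated by $s\,r_k$, rotated and translated. The parameter $s\in[\frac12,1]$, the rotation and the translation are uniform and independent. The radii in the $k$-th copy lie in $[\theta^{1/2}r_k,r_k]$.

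An \emph{exit} of $B$ is a point of $\partial B$ at distance more than $6\theta r$ from $\Omega$. We call $B$ \emph{transversal} if each point of $\partial B$ within $3\theta r$ of $\partial\Omega$ is at arc distance at most $\theta r/\zeta$ from an exit. Given that a fixed point lies in $B$, the probability that $B$ is not transversal is at most $C\zeta$. To see this, write $\Omega$ locally as $\{y_2<\varphi(y_1)\}$, and divide $\partial B$ into $C\zeta/\theta$ arcs of length at most $\theta r/\zeta$. Failure implies $|\max(y_2-\varphi(y_1))|\le C\theta r$ on one of the arcs. This maximum moves with unit speed under vertical translations, and the center of $B$ is uniform in a disc of radius $r$. So each arc contributes at most $C\theta$.

Let $\mathcal B_0=\{B_0\}$, where $\frac12B_0$ contains the unit neighborhood of $\Omega$. Let $\mathcal B_k$ consist of the transversal discs of the $k$-th copy which lie in the core of a member of $\mathcal B_{k-1}$, called their \emph{parent}. Let $\mathcal R$ be the union of their rims, for $k\ge1$, and put:
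$$\mathcal G=\tfrac12B_0\setminus\bigcup_{B\in\mathcal B_{k_0}}(1-\zeta)B.$$
A fixed point lies in $\mathcal G$ with probability at most $C\zeta$, and in $\mathcal R$ with probability at most $C\theta$. Always $|\mathcal R|\le C\theta$.

On a square $Q\subset\mathcal R$ with center $x_Q$ and half-side $\mu$, use coordinates $x=x_Q+\mu y$ with $y_1$ tangential, and put:
$$\hat v(y)=\mu^{-2}\big(v_0(x)-v_0(x_Q)-\nabla v_0(x_Q)\cdot(x-x_Q)\big).$$
Call $Q$ \emph{admissible} if $\dist(Q,\R^2\setminus\Omega)\ge\theta$ and $\inf_Q\m\le1/\zeta$. By \eqref{osc}, Lemma \ref{source} then applies to $\hat v$. Let $\mathcal N$ be the set of points of $\mathcal R$ within $\theta$ of $\Omega$, except those which lie in an admissible square and satisfy the conditions in Lemma \ref{source}(i).

The expectation of $\int_{\mathcal N}|f|$ is $\lesssim\theta\zeta^{1/3}$. Indeed, the points outside the central parts of the squares, those with $\m>1/\zeta$, and those within $2\theta$ of $\partial\Omega$ contribute $\lesssim\theta\zeta$. For any other point, consider the tangential chord of its square through it. Its midpoint is uniformly distributed under the translation, independently of its direction and length. So Lemma \ref{ball}, with $\mu=\theta^3r_k$ and $2\zeta$ in place of $\zeta$, bounds the contribution of $\{|\Delta|<\zeta\}$ by $C\theta\zeta^{1/3}$. Here the error $|v-v_0|\le C\ell_0$ is negligible. We can therefore fix the copies so that:
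\begin{equation}\label{choice}
\int_{\mathcal G}\m+\zeta^{-6}\int_{\mathcal R}\m+\theta^{-1}\int_{\mathcal N}|f|\lesssim\zeta^{1/3}.
\end{equation}

{\bf 3. The in-plane map.} For each selected disc $B$, with center $x_B$, put $\eta_B=\eps\nu(B)$. Let:
$$\Gamma=\Id_2+2\eps^2\sym\nabla w_0+\eps^4S'=g_\eps-\eps^2\nabla v_0\otimes\nabla v_0-\eps^2R_0.$$
Take a quadratic field $p_B$ such that $2\sym\nabla p_B$ is the first order Taylor polynomial of $\eps^2S'$ at $x_B$. Let $w_B$ be $w_0+p_B$ minus its first order Taylor polynomial at $x_B$. Define:
$$\Phi_B=c_B+F_B(x-x_B)+\eps^2F_B^{-T}w_B,\qquad F_B=O_B\,\Gamma(x_B)^{1/2}.$$
For $B_0$ we take $c_B=x_B$ and $O_B=\Id_2$. If $B$ has parent $P$, then $c_B=\Phi_P(x_B)$, and $O_B$ is the rotation in the polar decomposition of $\nabla\Phi_P(x_B)$. By \eqref{osc}:
$$|(\nabla\Phi_B)^T\nabla\Phi_B-\Gamma|\lesssim\eps^4\nu(B)=\eps^3\eta_B\quad\text{ on } B.$$
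It follows that $|F_B-\nabla\Phi_P(x_B)|\lesssim\eps^3\eta_P$ and $|F_B-F_P|\lesssim\eps^2\nu(P)^{1/2}$. Also $|\nabla^2p_B-\nabla^2p_P|\le C\eps^2\operatorname{diam}P$. Consequently $|\nabla\Phi_B-\nabla\Phi_P|\lesssim\eps^3\eta_P$ on $B$.

Define $\Phi$ by passing from $\Phi_P$ to $\Phi_B$ with a cutoff in the collar of each $B$. Define $\eta$ by passing from the constant $\eta_P$ to the constant $\eta_B$ in the rim, through:
$$\eta=\eta_B(\eta_P/\eta_B)^{\chi(s)},\qquad s=\frac{\varrho/r-1+2\theta}\theta,\qquad\varrho=|x-x_B|,$$
where $\chi(0)=0$, $\chi(1)=1$ and $\chi'=c\exp(-\frac1{s(1-s)})$. Then:
\begin{equation}\label{Phi}
|(\nabla\Phi)^T\nabla\Phi-\Gamma|\lesssim\eps^3\eta/\theta,\qquad|\nabla\Phi-\Id_2|\lesssim\eps^2,\qquad|\nabla^2\Phi|\lesssim\eps^2\m^{1/2}.
\end{equation}

{\bf 4. Making the map short.} On the rims, let $n,\tau$ be the radial and tangential unit vectors, and put $t=\varrho\,\partial_\varrho\eta$. Elsewhere put $t=0$. Since $|\chi''|\lesssim\chi'+\theta$:
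$$0\le t\lesssim\eta/\theta,\qquad|\partial_\varrho t|\lesssim(t+\eta)/(\theta r).$$
We use three corrections.

\emph{The contraction.} Add to $\eta_{B_0}x$, for each $B\ne B_0$, the field $(\eta-\eta_P)(x-x_B)$, where in this term $\eta$ is continued by $\eta_B$ on the core and by $\eta_P$ outside the rim. The sum $\xi_0$ satisfies $\nabla\xi_0=\eta\,\Id_2+t\,n\otimes n$.

\emph{The correction near $\partial\Omega$.} On $\partial B$, with arclength $s$, choose a maximal $l$-separated set of exits $s_i$, where $l=\theta r/\zeta$. Let $\varphi$ be a smooth even function, nonincreasing on $\R_+$, equal to $1$ on $[-2,2]$ and to $0$ outside $[-3,3]$. Put $b_+=\sum\varphi((s-s_i)/l)$. From each term subtract a bump with the same integral, symmetric about $s_i$ and supported within $\theta r$ of it. Let $b$ be the sum of the compactly supported primitives of these differences. Then $|b|\le Clb_+$, and $b'=b_+$ farther than $\theta r$ from the $s_i$. On the rim set $\xi_1=\zeta^3t\,b(s)(\varrho/r)\tau$. The components of $\sym\nabla\xi_1$ are:
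$$(\sym\nabla\xi_1)_{nn}=0,\qquad(\sym\nabla\xi_1)_{\tau\tau}=\zeta^3tb',\qquad|(\sym\nabla\xi_1)_{n\tau}|\lesssim\zeta^2(t+\eta)b_+.$$

\emph{The correction in the squares.} On each admissible $Q$ with $t(x_Q)\ge\theta^{-1/2}\eta(x_Q)$, take $\phi,\psi,\xi,\Pi$ from Lemma \ref{source}. With $\alpha=\eta(x_Q)/\zeta$, set:
$$\tilde v=\alpha\psi,\qquad\tilde w=-\tilde v\,\nabla v_0(x_Q)-\alpha\mu(\hat v\nabla_y\psi+\xi).$$
Then $\sym(\nabla\tilde w+\nabla v_0\otimes\nabla\tilde v)=-\alpha\Pi$. Off these squares, let $\phi,\tilde v,\tilde w,\Pi$ vanish. On $Q$ we have:
$$\eta\le C\eps\theta^{-8}\zeta^{-1}\mu^2,\qquad|\nabla\tilde v|+|\nabla\tilde w|\le\zeta^{-C}\eta/\mu,\qquad\operatorname{osc}_Q\nabla\Phi\le\eps^2\mu/\zeta.$$

Now define:
$$u=\Big(\Phi-\eps^2(\xi_0+\xi_1)+\eps^2\nabla\Phi(x_Q)^{-T}\tilde w,\ \ \eps(v_0+\tilde v)\Big).$$
The preceding bounds and \eqref{Phi} give:
\begin{equation}\label{u}
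|\nabla u-\Id|\lesssim\eps,\qquad|\nabla^2u|^2\lesssim\eps^2\m,\qquad\|u-\mathrm{id}_2-\eps ve_3\|_{W^{2,2}(\Omega)}=o(\eps).
\end{equation}
They also give, for $D=g_\eps-(\nabla u)^T\nabla u$:
$$\eps^{-2}D=R_0+2\big(\eta\,\Id_2+t\,n\otimes n+\sym\nabla\xi_1+\alpha\Pi\big)+O(\eps^{1/2}\eta).$$
Put:
$$\hat G=(\eta+t)\,n\otimes n+\lambda\,\tau\otimes\tau,\qquad\lambda=\eta(1+\phi/\zeta)+\zeta^3tb_+,$$
so that $\hat G=\eta\,\Id_2$ off the rims, and $\eta\le\lambda\le\eta+t$. In the frame $(n,\tau)$, the off-diagonal entries of $\sym\nabla\xi_1$ and $\alpha\Pi$ are $o(\sqrt{\det\hat G})$. For the latter, note that $|\alpha\Pi|\le\zeta^{-C}\eta$ while $t\ge c\theta^{-1/2}\eta$. Hence:
\begin{equation}\label{D}
\hat G\le\eps^{-2}D-R_0\le3\hat G,
\end{equation}
except at the rim points where $b'\ne b_+$. Those are at distance at least $3\theta r$ from $\Omega$.

\medskip
{\bf 5. The gauge.} With a small constant $c_*$, define the Lipschitz functions:
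\begin{gather*}
\ell_1(x)=\min_{0\le k\le k_0}\Big(\theta^4r_k+\dist\big(x,\textstyle\bigcup\mathcal B_k\big)\Big),\\
\ell_2(x)=\sup\Big\{l\le1;\ \nu(B(x,l))\le c_*\inf_{B(x,l)}\lambda\Big\},\\
\ell=c_*\min\big(\ell_1,\ \dist(\cdot,\R^2\setminus\Omega)+\ell_2+\ell_0\big).
\end{gather*}
On discs of $\mathcal B_k$ we have $\ell_1\le\theta^4r_k$, so $\ell_1|\nabla\hat G|\le\theta^{1/2}\eta$ everywhere. Thus $\hat G$ and $|f|+\zeta$ vary by a bounded factor on $B(x,\ell_1(x)/2)$. If $j$ is the last generation with a disc containing $x$, then $\ell_1(x)\ge\theta^4r_{j+1}$ and $\eta(x)\le C\eps r_{j-1}^2\m(x)$. Therefore:
\begin{equation}\label{eta}
\eta\le C\eps\theta^{-12}\ell_1^2\,\m.
\end{equation}
Set:
$$\hat Z=\min\Big(\sqrt\lambda\,\ell,\ \sqrt{\frac{\det\hat G}{|f|+\zeta}}\Big),\qquad G=\frac{\eps^2}4\hat G,\qquad Z=\frac\eps2\hat Z,\qquad z_*=\eps r_{k_0},\qquad K=\frac1{r_{k_0}}.$$
Then $E(x)\subset B(x,\ell(x))$, and $(G,Z)$ is a gauge for $\Omega$ with a constant independent of $\eps$. Every $y$ in the active set $\Theta$ lies within $\ell_1(y)$ of a point of $\Omega$ at which $Z\ge z_*$. So \eqref{D} holds on $\Omega\cup\Theta$. As $Z<z_*$ on the discs of $\mathcal B_{k_0}$, we also get $\Theta\subset\mathcal G$.

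Let $y\in E(x)$, with $x\in\Omega$ and $Z(x)\ge z_*$. Then $\ell(x)\ge r_{k_0}\gg\ell_0$. If $\dist(x,\partial\Omega)\ge\ell_2(x)$, then $B(y,\ell_0)\subset\Omega$, and $R_0(y)\ge-C\ell_0^2\,\Id_2$ with $\ell_0^2\ll\lambda$. Otherwise, the disc in the first line of \eqref{R0} at $y$ lies in $B(x,\ell_2(x))$, and $|R_0(y)|\le Cc_*\lambda(y)$. Hence:
\begin{equation}\label{DG}
D\ge G\ \text{ on }\Theta,\qquad\eps^{-4}|D|^2\le C|\hat G|^2+C\ell_0^2\,\m\ \text{ on }\Omega\cup\Theta.
\end{equation}

{\bf 6. The cost.} We claim that on $\Omega\cup\Theta$:
\begin{equation}\label{cost}
\frac{|\hat G|^2}{\hat Z^2}\lesssim\m+\zeta^{-6}\m\,\mathbf 1_{\mathcal R}+\frac\zeta\theta\,\mathbf 1_{\mathcal R}+\frac{|f|}\theta\,\mathbf 1_{\mathcal N}.
\end{equation}
Suppose first that $\hat Z$ equals the second term in its definition. The left side is then $(|f|+\zeta)(\eta+t)/\lambda$. The ratio $(\eta+t)/\lambda$ equals $1$ off $\mathcal R$, and is $\lesssim1/\theta$ on $\mathcal R$. On $\mathcal R\setminus\mathcal N$, either $\phi=1$ or $t\le2\theta^{-1/2}\eta$, so there it is $\lesssim\zeta/\theta$.

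Suppose next that $\hat Z=\sqrt\lambda\,\ell$ with $\ell\ge c_*\ell_1/4$. By \eqref{eta}, the left side is $\lesssim\eps\theta^{-14}\m\le\m$.

In the remaining case, the point is within $\ell_1$ of $\partial\Omega$, and $\ell_2<\ell_1/4$. By the maximality of $\ell_2$, we have $\lambda\le C\nu(B(x,\ell_2))\le C\ell^2\m$. If the point is in a rim, transversality gives $b_+\ge1$, and so $\eta+t\le\zeta^{-3}\lambda$. This proves \eqref{cost}.

\medskip
{\bf 7. Conclusion.} On $\Theta\subset\mathcal G$ we have $\hat Z\ge cr_{k_0}\gg\ell_0$. By \eqref{choice}, \eqref{u}, \eqref{DG} and \eqref{cost}:
$$\mathcal K=\int_\Theta|\nabla^2u|^2+Z^{-2}|D|^2\lesssim\eps^2\zeta^{1/3}.$$
Choose $\beta'>0$ with $K^{\beta'}=\zeta^{-1/6}$; it does not depend on $\eps$. Since $\kappa_{g_\eps}=\eps^2f+O(\eps^4)$, all conditions of Proposition \ref{local}(b) hold with $\delta=C\eps^2$. By Proposition \ref{allbeta}, we obtain a map $u_\eps$, equal to $u$ outside $\Theta$, with:
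$$\int_{\Theta\cap\Omega}|\nabla^2u_\eps|^2+z_*^{-2}\big|g_\eps-(\nabla u_\eps)^T\nabla u_\eps\big|^2\lesssim\eps^2\zeta^{1/6}.$$
On $\Omega\setminus\Theta$ we have $\hat Z<2r_{k_0}$, so \eqref{DG} and \eqref{cost} give $\|D\|_{L^2(\Omega\setminus\Theta)}\lesssim\eps^2r_{k_0}$. As $r_{k_0}\le\eps^{N+1}$, the metric error of $u_\eps$ is at most $\eps^N$ in $L^2(\Omega)$.

Finally, $\|\nabla^2(u_\eps-u)\|_{L^2(\Omega)}=o(\eps)$, and $u_\eps=u$ outside a set whose measure tends to $0$. The Poincar\'e inequality gives $\|u_\eps-u\|_{W^{2,2}(\Omega)}=o(\eps)$. In view of \eqref{u}, Theorem \ref{match} is proved. \qed

\end{document}
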